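\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{Coupling times for the adjacent transposition shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two decks of $n$ cards, one in order and one reversed, are shuffled by random adjacent transpositions. We prove Wilson's conjecture that the monotone coupling, on which coupling from the past for this shuffle is based, unites them after $(4/\pi^2+o(1))n^3\log n$ steps, and we find the Gumbel limit law of the coupling time. We also show that the fastest co-adapted coupling needs $(2/\pi^2)n^3\log n+O(n^3)$ steps, which is twice the mixing time.
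\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S_n$ be the set of orderings of the cards $1,\dots,n$, where $n\ge2$, and write $\sigma(i)$ for the card in position $i$ of the deck $\sigma$. The positions form a path, whose $i$th edge joins $i$ to $i+1$. One step of the \emph{adjacent transposition shuffle} chooses an edge uniformly and, with probability $1/2$, exchanges the two cards on it. The spectral gap of this chain is
\[
 \gamma=\frac{1-\cos(\pi/n)}{n-1}=\frac{\pi^2}{2n^3}\bigl(1+O(1/n)\bigr).
\]

We shall couple two copies $X$ and $Y$ of the shuffle, started from
\[
 X_0(i)=i,\qquad Y_0(i)=n+1-i .
\]
The \emph{coupling time} is the first step from which the two decks agree for ever.

\begin{defn}
A coupling is \emph{co-adapted} if each of $X$ and $Y$ is a Markov chain, with the transition probabilities of the shuffle, relative to one and the same filtration. The class of such couplings is denoted by $\mathcal C$.
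\end{defn}

The following member of $\mathcal C$ was analysed by Wilson \cite{Wilson}.

\begin{defn}
At each step, the \emph{monotone coupling} chooses one edge and tosses one fair coin:
\begin{itemize}
\item on heads, the two cards on that edge are put in increasing order in every deck;
\item on tails, they are put in decreasing order in every deck.
\end{itemize}
Its coupling time is denoted by $T$.
\end{defn}

Let $H_\sigma(j,a)=\#\{i\le j:\sigma(i)\le a\}$, and write $\sigma\preceq\sigma'$ if $H_\sigma\ge H_{\sigma'}$ everywhere. This is the Bruhat order. Its extreme elements are $X_0$ and $Y_0$, and the monotone coupling preserves it \cite{Wilson}. Thus $T$ is also the time at which all $n!$ initial decks coalesce. It has the law of the number of steps that coupling from the past \cite{PW} must go back in order to return an exactly uniform deck.

Aldous \cite{Aldous} bounded the mixing time of the shuffle by $O(n^3\log n)$. Wilson showed that this is the correct order. He conjectured \cite[Table 1 and Section 10]{Wilson} that total variation distance, separation distance and $T$ have sharp thresholds, at $n^3\log n$ multiplied by $1/\pi^2$, $2/\pi^2$ and $4/\pi^2$ respectively. Lacoin \cite{Lacoin} proved the first two conjectures. For the third, the best bounds known to us are still Wilson's: with probability tending to one,
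\[
 (2/\pi^2-o(1))\,n^3\log n\le T\le(4/\pi^2+o(1))\,n^3\log n .
\]

We prove the third conjecture, together with the limit law of $T$, in Theorem~\ref{thm:mono}. In Theorem~\ref{thm:opt} we determine the smallest coupling time attainable in $\mathcal C$, up to $O(n^3)$ steps.

\section{Meeting times for cards on a path}\label{sec:meet}

It is convenient to take the steps at the times of an independent Poisson process of rate $1/\gamma$. The letters $s,t,u$ refer to this continuous time, and $C$ is an absolute constant whose value may change from line to line. We say that an edge \emph{rings} when it is chosen. Each edge rings at rate $2r$, where
\[
 r=\frac1{4\sin^2(\pi/2n)} .
\]

A single card performs the \emph{walk} with generator $\Delta f(x)=r\sum_{y\sim x}(f(y)-f(x))$. Put $\theta_x=\pi(x-\frac12)/n$ and $\phi_k(x)=\cos k\theta_x$ for $0\le k<n$. Then $\Delta\phi_k=-\lambda_k\phi_k$, where
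\begin{equation}\label{eq:spec}
 \lambda_k=\frac{\sin^2(k\pi/2n)}{\sin^2(\pi/2n)}\ge\frac{4k^2}{\pi^2},
 \qquad\text{and}\qquad
 r\bigl(\phi_k(x)-\phi_k(x+1)\bigr)^2\le\lambda_k\le k^2 .
\end{equation}
In particular, $\phi=\phi_1$ is strictly decreasing and $\Delta\phi=-\phi$. The spectral expansion of the transition probabilities of the walk gives
\begin{equation}\label{eq:heat}
 p_t(x,y)\le C(1+t^{-1/2})/n .
\end{equation}

We shall have to follow objects which are not cards but which move like them. By \emph{labels} we mean objects at distinct sites which move as follows: when an edge rings, the contents of its endpoints are exchanged with probability $1/2$. Two labels \emph{meet} when an edge rings while they occupy its endpoints, whether or not they are then exchanged.

Two comparisons with independent walks will be used. First, let $\mathcal G$ be the generator of $k$ labels and $\mathcal G_0$ that of $k$ independent walks. If $F(z)=\prod_l f_l(z_l)$ and the $z_l$ are distinct, then
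\begin{equation}\label{eq:compare}
 (\mathcal G-\mathcal G_0)F(z)=-r\sum_{\substack{l<m\\|z_l-z_m|=1}}
 \bigl(f_l(z_l)-f_l(z_m)\bigr)\bigl(f_m(z_l)-f_m(z_m)\bigr)\prod_{j\ne l,m}f_j(z_j).
\end{equation}
This is non-positive when all the $f_l$ equal one non-negative function, which is the observation behind Liggett's correlation inequality \cite[Chapter VIII]{Liggett}.

Second, fix one label and $k$ others, and kill the system when the first meets any of the others.
\begin{itemize}
\item[$(\ast)$] The killed system has the same law as a walk and an independent system of $k$ labels, killed when the walk first shares a site with one of those labels.
\end{itemize}
Indeed, in both descriptions an edge joining the first object to one of the others causes killing at rate $2r$, and all the remaining rates agree.

For $x<y$, let $h_t(x,y)$ be the probability that labels started at $x$ and $y$ have not met by time $t$. Define
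\begin{equation}\label{eq:kappa}
 \kappa_n=\frac2{n^2}\sum_{x=1}^n(n+1-2x)\phi(x),
 \qquad\text{so that}\qquad
 \kappa_n\to2\int_0^1(1-2x)\cos\pi x\,dx=\frac8{\pi^2}.
\end{equation}

\begin{lem}\label{lem:two}
For all $x<y$ and $t\ge0$,
\[
 \bigl|h_t(x,y)-\kappa_ne^{-t}(\phi(x)-\phi(y))\bigr|\le Ce^{-3t/2}.
\]
In particular, $h_t(x,y)\le Ce^{-t}$.
\end{lem}

\begin{proof}
We use the reflection argument of \cite{KM}. Independent walks $x_t$ and $y_t$ cannot change order without sharing a site, and are exchangeable once they have done so. By $(\ast)$, therefore, $h_t(x,y)=\EE\sgn(y_t-x_t)$. Expand
\[
 \sgn(y-x)=\sum_{j,k}c_{jk}\phi_j(x)\phi_k(y).
\]
Here $|c_{jk}|\le4$, $c_{00}=c_{11}=0$ and $c_{10}=-c_{01}=\kappa_n$. Taking the expectation at time $t$ multiplies the $(j,k)$ term by $e^{-(\lambda_j+\lambda_k)t}$. By \eqref{eq:spec}, and since $16/\pi^2>3/2$, the terms with $\max(j,k)\ge2$ contribute at most $Ce^{-3t/2}$ for $t\ge1$. For $t<1$ the claim is trivial.
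\end{proof}

\begin{lem}\label{lem:star}
From any initial positions, the probability that a given label meets none of $k\ge1$ other given labels by time $t$ is at most $Ce^{-t}(2e^{-t/9})^{k-1}$.
\end{lem}

\begin{proof}
Use $(\ast)$, and condition on the path $\xi$ of the walk. Let $g_s(x)$ be the probability that a further independent walk, at $x$ at time $s$, avoids $\xi$ throughout $[s,t]$. Then $g_s(\xi_s)=0$. Between the jumps of $\xi$ we have $(\partial_s+\Delta)g_s=0$ away from $\xi_s$. At a jump time, $g_s(x)$ is continuous in $s$ for every $x\ne\xi_{s-}$.

Let $z_1(s),\dots,z_k(s)$ be the positions of the $k$ labels. By \eqref{eq:compare}, the process $\prod_lg_s(z_l(s))$, stopped when a label first shares a site with $\xi$, is a supermartingale. The conditional probability that all $k$ labels avoid $\xi$ is therefore at most $\prod_lg_0(z_l(0))$.

A walk which starts to the right of $\xi$ and avoids it cannot visit site $1$. The function
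\[
 \psi(x)=\cos\bigl(\pi(n+\tfrac12-x)/3n\bigr)
\]
takes values in $[\frac12,1]$. At every $x\ge2$ it satisfies $\Delta\psi=-\nu\psi$, where $\nu=\sin^2(\pi/6n)/\sin^2(\pi/2n)\ge1/9$. By optional stopping, a walk avoids site $1$ up to time $t$ with probability at most $2e^{-t/9}$. The same applies on the left of $\xi$, with site $n$, so $g_0\le2e^{-t/9}$ everywhere. Use this bound for $k-1$ of the factors. The average over $\xi$ of the remaining factor is at most $Ce^{-t}$, by Lemma~\ref{lem:two}.
\end{proof}

\begin{lem}\label{lem:indep}
Fix $m\ge1$ and $u>0$, and start $m$ disjoint pairs of labels at $x_l<y_l$, $1\le l\le m$. As $n\to\infty$, uniformly in the initial positions,
\[
 \PP[\text{none of the $m$ pairs has met by time }u]=\prod_{l=1}^mh_u(x_l,y_l)+o(1).
\]
\end{lem}

\begin{proof}
Suppose that one of the pairs meets. Reversing the decision to exchange at the first such meeting interchanges the later paths of those two labels and changes nothing else. Hence the left-hand side equals
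\begin{equation}\label{eq:signs}
 \EE\prod_{l=1}^m\sgn\bigl(y_l(u)-x_l(u)\bigr).
\end{equation}
For $2m$ independent walks this expectation is $\prod_lh_u(x_l,y_l)$, so it remains to compare the two systems at time $u$.

For $f\ge0$ and two labels started at $x$ and $y$, \eqref{eq:compare} gives
\[
 \EE f(x(s))f(y(s))\le(p_sf)(x)\,(p_sf)(y).
\]
Take $f=\one_{\{i,i+1\}}$, sum over $i$ and use \eqref{eq:heat}. This shows that the two labels are adjacent at time $s$ with probability at most $C(1+s^{-1/2})/n$.

Now let $F(z)=\prod_{l\le2m}\phi_{k_l}(z_l)$, with the $k_l$ fixed. This is an eigenfunction of $\mathcal G_0$. By \eqref{eq:spec} and \eqref{eq:compare}, $(\mathcal G-\mathcal G_0)F$ is bounded uniformly in $n$, and vanishes unless two of the labels are adjacent. By Dynkin's formula, the expectations of $F$ at time $u$ in the two systems differ by $O(1/n)$. As functions of the angles $\theta_{z_l}$, such products span a dense subspace of $C([0,\pi]^{2m})$. The difference therefore tends to zero, uniformly in the initial positions, for every fixed continuous function of the angles.

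Finally, the product of signs in \eqref{eq:signs} lies between two continuous $[-1,1]$-valued functions which agree unless $|\theta_{x_l}-\theta_{y_l}|<\varepsilon$ for some $l$. For independent walks that event has probability $O(\varepsilon+1/n)$, by \eqref{eq:heat}. Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Monotone coupling}\label{sec:mono}

Throughout this section $X$ and $Y$ follow the monotone coupling, and $(\FF_t)$ is the filtration generated by the rings and coins. Our main result is the following.

\begin{thm}\label{thm:mono}
For every $c\in\mathbb R$,
\[
 \lim_{n\to\infty}\PP\Bigl[T\le\frac4{\pi^2}n^3\log n+\frac{2c}{\pi^2}n^3\Bigr]
 =\exp\Bigl(-\frac{32}{\pi^4}e^{-c}\Bigr).
\]
Moreover, with $\gamma_{\mathrm E}$ denoting Euler's constant,
\[
 \EE T=\frac{2n^3}{\pi^2}\Bigl(2\log n+\log\frac{32}{\pi^4}+\gamma_{\mathrm E}+o(1)\Bigr).
\]
\end{thm}

In continuous time the threshold is $2\log n$. Define
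\[
 D_t(i)=Y_t(i)-X_t(i),\qquad \Phi_t=\sum_i\phi(i)D_t(i).
\]
Wilson's lower bound on the mixing time applies the second moment method to an eigenfunction evaluated at one copy of the chain. We shall apply it to the difference $\Phi_t$, whose fluctuations die away as the decks approach each other. The main task is to bound $\sum_iD_t(i)^2$ well enough to show that $\Phi_t$ remains concentrated until its mean is of order one. We shall see that the decks then differ only by a few disjoint transpositions, which disappear almost independently.

As in \cite{Wilson}, we project the decks onto threshold sets, but we allow different thresholds in the two decks. For $1\le a,b<n$, let
\[
 d^{ab}_t(i)=\one_{[X_t(i)\le a]}-\one_{[Y_t(i)\le b]},
\]
and call the non-zero values of $d^{ab}_t$ positive and negative \emph{charges}. The sets $\{i:X_t(i)\le a\}$ and $\{i:Y_t(i)\le b\}$ obey the same rule. If a set contains exactly one endpoint of the ringing edge, then that element goes to the left endpoint on heads and to the right endpoint on tails. Otherwise the set is unchanged. Consequently, on the ringing edge:
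\begin{itemize}
\item two opposite charges annihilate;
\item a lone charge goes to a uniformly chosen endpoint;
\item two equal values of $d^{ab}$ are unchanged.
\end{itemize}
For fixed $a$ and $b$, after adding independent coins in the first and third cases, we may thus regard the charges as labels. Two surviving charges of opposite sign are deleted when they meet.

The numbers of positive and negative charges differ by $|a-b|$. Let $N^{ab}_t$ be the smaller of the two numbers, and put $N^a_t=N^{aa}_t$. Explicitly,
\begin{equation}\label{eq:Nab}
 N^{ab}_t=\begin{cases}
 \#\{i:X_t(i)\le a,\ Y_t(i)>b\}&\text{if }a\le b,\\
 \#\{i:X_t(i)>a,\ Y_t(i)\le b\}&\text{if }a\ge b.
 \end{cases}
\end{equation}
Hence $N^{ab}_t\le N^a_t$. A site $i$ is counted for $|D_t(i)|(|D_t(i)|+1)/2$ pairs $(a,b)$ in one of the two lines of \eqref{eq:Nab}, and so
\begin{equation}\label{eq:Q}
 \sum_iD_t(i)^2\le4\sum_{a,b}N^{ab}_t .
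\end{equation}
When $a=b$, every positive charge starts to the left of every negative charge. This remains true, because surviving opposite charges cannot pass each other.

\begin{lem}\label{lem:mart}
Let $f_t$ be either $D_t$ or $d^{aa}_t$, and put $W_t=\sum_i\phi(i)f_t(i)$. Then $e^tW_t$ is a martingale, and
\[
 \Var W_t\le8\int_0^te^{-2(t-s)}\,\EE\sum_if_s(i)^2\,ds .
\]
\end{lem}

\begin{proof}
When edge $i$ rings, $f(i)$ and $f(i+1)$ are replaced, in a uniformly random order, by two numbers which lie between them and have the same sum. For $d^{aa}$ this was seen above. For $D$ the two numbers are $\min Y-\min X$ and $\max Y-\max X$, the extrema being taken over the edge. The drift of $W$ is therefore
\[
 r\sum_{i<n}\bigl(\phi(i)-\phi(i+1)\bigr)\bigl(f(i+1)-f(i)\bigr)=\sum_if(i)\Delta\phi(i)=-W.
\]
By \eqref{eq:spec}, its squared jumps accumulate at rate at most
\[
 2\sum_{i<n}\bigl(f(i)-f(i+1)\bigr)^2\le8\sum_if(i)^2 .
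\]
The variance bound follows from the quadratic variation of $e^tW_t$.
\end{proof}

Write $\beta_t=n^2e^{-2t}+ne^{-t}$.

\begin{prop}\label{prop:moments}
For every $a$ and all $s,t,u\ge0$,
\begin{align}
 \EE[N^a_{s+u}\mid\FF_s]&\le Ce^{-u}N^a_s,\label{eq:first}\\
 \EE(N^a_t)^2&\le C\beta_t.\label{eq:second}
\end{align}
\end{prop}

\begin{proof}
For \eqref{eq:first} we use path coupling \cite{BD}. Join the two threshold sets at time $s$ by a sequence of $N^a_s$ exchanges of one element, and apply the subsequent moves to all the intermediate sets. Two consecutive sets differ by a single pair of opposite charges. By Lemma~\ref{lem:two}, they still differ at time $s+u$ with probability at most $Ce^{-u}$. The triangle inequality gives \eqref{eq:first}.

For \eqref{eq:second}, drop the superscript $a$ and put $W_t=\sum_i\phi(i)d^{aa}_t(i)$. We have $|W_0|\le n$ and $\sum_id^{aa}_s(i)^2=2N_s$, and $\EE N_s\le Cne^{-s}$ by \eqref{eq:first}. Lemma~\ref{lem:mart} thus gives $\EE W_t^2\le C\beta_t$.

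Consider the $N_t^2$ pairs $(x,y)$ with a positive charge at $x$ and a negative charge at $y$. All of them have $x<y$, and
\[
 N_tW_t=\sum_{(x,y)}\bigl(\phi(x)-\phi(y)\bigr).
\]
For $\delta>0$, let $R_t$ count those pairs for which $\phi(x)-\phi(y)<\delta$. Then $N_t^2\le R_t+N_tW_t/\delta$, and so
\begin{equation}\label{eq:NR}
 N_t^2\le2R_t+W_t^2/\delta^2 .
\end{equation}
For any sites $x<y$,
\[
 \phi(x)-\phi(y)=2\sin\frac{\theta_x+\theta_y}2\,\sin\frac{\theta_y-\theta_x}2
 \ge2\sin^2\frac{\theta_y-\theta_x}2\ge2\Bigl(\frac{y-x}n\Bigr)^2 .
\]
Hence at most $n^2\sqrt\delta$ pairs of sites have $0<\phi(x)-\phi(y)<\delta$. A pair counted by $R_{t+1}$ consists of two charges which were present at time $t$ and have not met since. By $(\ast)$ and \eqref{eq:heat},
\[
 \EE[R_{t+1}\mid\FF_t]\le C\sqrt\delta\,N_t^2 .
\]
Fix $\delta$ so that $2C\sqrt\delta\le e^{-3}$. Then \eqref{eq:NR} yields $\EE N_{t+1}^2\le e^{-3}\EE N_t^2+C\beta_{t+1}$. Since $\beta_t\le e^2\beta_{t+1}$, the ratio $\rho_t=\EE N_t^2/\beta_t$ satisfies $\rho_{t+1}\le\rho_t/e+C$. It is at most $e^2$ on $[0,1]$, so it is bounded by an absolute constant.
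\end{proof}

We next pass from equal to unequal thresholds. If $a\ne b$, a charge of the minority sign has to avoid a surplus of opposite charges, and this makes it disappear faster.

\begin{prop}\label{prop:disp}
For all $t\ge0$,
\begin{equation}\label{eq:L2}
 \EE\sum_iD_t(i)^2\le Cn\beta_t .
\end{equation}
For all $t\ge\log n$,
\begin{equation}\label{eq:Linf}
 \PP\Bigl[\max_i|D_t(i)|\ge2\Bigr]\le Cn\exp\Bigl(-\frac{19}{18}(t-\log n)\Bigr).
\end{equation}
\end{prop}

\begin{proof}
Fix $a$ and $b$, condition on $\FF_s$, and put $N=N^a_s$ and $k=|a-b|$. At time $s$ the field $d^{ab}$ has at most $N$ minority charges and at most $N+k$ majority charges. If a minority charge survives to time $s+u$, then at least $k+1$ majority charges also survive, and it has met none of them.

Suppose that $k\ge N\ge1$. By Lemma~\ref{lem:star}, a given minority charge survives for a further time $L$ with probability at most
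\[
 \binom{N+k}{k}Ce^{-L}(2e^{-L/9})^{k-1}\le4Ce^{-L}(8e^{-L/9})^{k-1}\le2^{-k},
\]
provided that $L$ is a large enough absolute constant. For $k<N$ we simply use $N^{ab}_{s+L}\le N$. Summing over $b$ gives
\[
 \sum_b\EE[N^{ab}_{s+L}\mid\FF_s]\le N(2N-1)+2N\sum_{k\ge1}2^{-k}\le3N^2,
\]
and this bound also holds when $N=0$. Together with \eqref{eq:Q} and \eqref{eq:second}, it proves \eqref{eq:L2} for $t\ge L$. For $t<L$ it suffices that $\sum_iD_t(i)^2\le n^3$.

Now suppose that $k=1$. Apply Lemma~\ref{lem:star} to one minority charge and two majority charges. Alternatively, use $N^{ab}\le N^a$ and \eqref{eq:first}. The two bounds give
\[
 \PP[N^{ab}_{s+u}>0\mid\FF_s]\le C\min\bigl\{N^3e^{-10u/9},\,Ne^{-u}\bigr\}\le CN^2e^{-19u/18},
\]
where the minimum has been bounded by the geometric mean. Take $s=\log n$, so that $\EE N^2\le C$ by \eqref{eq:second}. If some $|D_t(i)|\ge2$, then $N^{ab}_t>0$ for one of the fewer than $2n$ pairs with $|a-b|=1$. A union bound proves \eqref{eq:Linf}.
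\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
By \eqref{eq:kappa}, $\Phi_0=\kappa_nn^2/2$. Lemma~\ref{lem:mart} and \eqref{eq:L2} give
\begin{equation}\label{eq:conc}
 \EE\Phi_t=\tfrac12\kappa_nn^2e^{-t},\qquad
 \Var\Phi_t\le C\bigl(tn^3e^{-2t}+n^2e^{-t}\bigr).
\end{equation}
Let $K_t=\sum_aN^a_t$, which vanishes exactly when $X_t=Y_t$. By \eqref{eq:first},
\begin{equation}\label{eq:K}
 \EE K_t\le Cn^2e^{-t}.
\end{equation}
Put $t=2\log n+c$ and $\mu=32\pi^{-4}e^{-c}$. We claim that the law of $K_t$ converges to the Poisson distribution $\mathrm{Po}(\mu)$.

Fix $u>0$ and put $s=t-u$. By \eqref{eq:Linf}, the event $G=\{\max_i|D_s(i)|\le1\}$ has probability $1-O(n^{-1/18})$. A permutation which moves every integer by at most one is a product of disjoint transpositions $(a\ \,a+1)$. On $G$, therefore, $Y_s$ is obtained from $X_s$ by exchanging $K_s$ disjoint pairs of consecutively numbered cards. Let $x_l$ and $y_l$ be the positions in $X_s$ of the lower and the higher card of the $l$th pair. These are the positive and the negative charge of the corresponding field $d^{aa}_s$. Hence $x_l<y_l$, and
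\begin{equation}\label{eq:Phipairs}
 \Phi_s=\sum_l\bigl(\phi(x_l)-\phi(y_l)\bigr).
\end{equation}

Consider the next ring. If its edge carries one of these pairs, then the decks come to agree on that pair. Otherwise the two cards on the edge are in the same relative order in both decks, so both decks make the exchange or neither does. By induction, $K_t$ is the number of pairs whose cards do not meet in $X$ during $(s,t]$.

Given $\FF_s$, the $l$th pair fails to meet with probability $q_l=h_u(x_l,y_l)$. Apply Lemma~\ref{lem:indep} to each subfamily of the pairs and use inclusion--exclusion. For fixed $m$, uniformly on $G\cap\{K_s\le m\}$, the indicators of these failures are within $o(1)$ in total variation of independent Bernoulli$(q_l)$ variables. The restriction $K_s\le m$ can be removed because $\EE K_s\le Ce^{u-c}$, by \eqref{eq:K}.

Le Cam's inequality \cite{LeCam} says that a sum of independent Bernoulli$(q_l)$ variables is within $\sum_lq_l^2$ of $\mathrm{Po}(\sum_lq_l)$ in total variation. The distance between two Poisson laws is at most the difference of their means. Thus
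\[
 \|\mathcal L(K_t)-\mathrm{Po}(\mu)\|_{TV}
 \le\EE\Bigl[\one_G\Bigl(\sum_lq_l^2+\Bigl|\sum_lq_l-\mu\Bigr|\Bigr)\Bigr]+o(1).
\]
By Lemma~\ref{lem:two} and \eqref{eq:Phipairs}, on $G$ we have
\[
 \sum_lq_l^2\le CK_se^{-2u},\qquad
 \Bigl|\sum_lq_l-\kappa_ne^{-u}\Phi_s\Bigr|\le CK_se^{-3u/2}.
\]
By \eqref{eq:conc}, the variable $\kappa_ne^{-u}\Phi_s$ has mean $\kappa_n^2e^{-c}/2\to\mu$ and variance at most $Ce^{-u-c}+o(1)$. It follows that
\[
 \limsup_{n\to\infty}\|\mathcal L(K_t)-\mathrm{Po}(\mu)\|_{TV}\le C(e^{-c}+e^{-c/2})e^{-u/2}.
\]
Since $u$ was arbitrary, the claim is proved.

Let $\widetilde T$ be the coupling time measured in continuous time. We have shown that
\[
 \PP[\widetilde T-2\log n\le c]=\PP[K_{2\log n+c}=0]\to\exp(-32\pi^{-4}e^{-c}).
\]
The limit law has mean $\log(32/\pi^4)+\gamma_{\mathrm E}$. For all large $n$ and every $t\ge0$, \eqref{eq:K}, \eqref{eq:conc} and Chebyshev's inequality give
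\[
 \PP[\widetilde T>t]\le Cn^2e^{-t},\qquad
 \PP[\widetilde T\le t]\le\PP[\Phi_t=0]\le C\Bigl(\frac tn+\frac{e^t}{n^2}\Bigr).
\]
Integrate the first bound over $t\ge2\log n+A$ and the second over $0\le t\le2\log n-A$. Both integrals are at most $Ce^{-A}+o(1)$, so the mean of $\widetilde T-2\log n$ converges as well.

Finally, $\widetilde T$ is a sum of $T$ independent exponential variables of mean $\gamma$, which are independent of $T$. Hence $\EE\widetilde T=\gamma\EE T$ and
\[
 \EE(\widetilde T-\gamma T)^2=\gamma\,\EE\widetilde T\to0 .
\]
Both conclusions therefore hold with $\gamma T$ in place of $\widetilde T$. Since $(\log n)/n\to0$, we may replace $\gamma$ by $\pi^2/(2n^3)$.
\end{proof}

One might hope to accelerate coupling from the past by choosing another rule which preserves the Bruhat order. No other rule exists.

\begin{prop}\label{prop:unique}
Let $F:S_n\to S_n$ be a random map which preserves $\preceq$, and suppose that $F(\sigma)$ is distributed as one step of the shuffle from $\sigma$, for every $\sigma$. Then $F$ has the law of one step of the monotone coupling.
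\end{prop}

\begin{proof}
Let $\sigma^i$ be $\sigma$ with the cards on edge $i$ exchanged. Each event $E(\sigma,i)=\{F(\sigma)=\sigma^i\}$ has probability $1/(2(n-1))$.

Suppose that $\sigma\ne\mathrm{id}$ and $\sigma(i)<\sigma(i+1)$. Choose $a$ such that card $a+1$ lies to the left of card $a$, and exchange these two cards to obtain $\eta$. Then $\eta\preceq\sigma$, the deck $\eta$ has one inversion fewer, and $H_\eta(\cdot,b)=H_\sigma(\cdot,b)$ for $b\ne a$. The two cards are not both on edge $i$. Hence $\eta(i)<\eta(i+1)$, and some $b\ne a$ satisfies $\eta(i)\le b<\eta(i+1)$. On $E(\eta,i)$ we have
\[
 H_{F(\sigma)}(i,b)\le H_{\eta^i}(i,b)=H_\sigma(i,b)-1,
\]
which forces $F(\sigma)=\sigma^i$. As $E(\eta,i)$ and $E(\sigma,i)$ have equal probability, they coincide almost surely.

By induction on the number of inversions, all the events $E(\sigma,i)$ with $\sigma(i)<\sigma(i+1)$ coincide with one event $U_i$. By symmetry, all those with $\sigma(i)>\sigma(i+1)$ coincide with one event $U_i'$. Events belonging to different edges are disjoint, because every pattern of ascents and descents occurs in some deck. The events $U_i$ and $U_i'$ are disjoint because $F$ cannot interchange $\mathrm{id}$ and $\mathrm{id}^i$. These $2(n-1)$ events thus partition the probability space, up to a null set. On $U_i$ the map $F$ puts edge $i$ in decreasing order in every deck, and on $U_i'$ it puts it in increasing order.
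\end{proof}

\section{Optimal co-adapted coupling}\label{sec:opt}

We now drop monotonicity and allow any coupling in $\mathcal C$. The two decks may use different edges, and the joint law of their moves may depend on the whole past. Write $\tau$ for the coupling time, measured in steps.

\begin{thm}\label{thm:opt}
For all integers $n\ge2$ and $m\ge0$,
\[
 1-Cne^{-\gamma m}\le\sup_{\mathcal C}\PP[\tau\le m]\le2\exp\Bigl(-\frac n8e^{-\gamma m}\Bigr).
\]
In particular, for fixed $\varepsilon\in(0,1)$, the least $m$ for which some co-adapted coupling has $\PP[\tau>m]\le\varepsilon$ is $(2/\pi^2)n^3\log n+O(n^3)$.
\end{thm}

The left-hand inequality comes from Aldous's coupling \cite{Aldous}, and it was Wilson \cite{Wilson} who showed that a pairwise coupling attains the constant $2/\pi^2$. The new assertion is the right-hand inequality.

As in \cite{CJ}, we regard a co-adapted coupling as a control, and bound its performance by a function which satisfies Bellman's inequality for every control. Run the coupling in the continuous time of Section~\ref{sec:meet}. The pair $(X,Y)$ takes steps at rate $1/\gamma$, according to a predictable law $Q_s$ whose two marginals are those of the shuffle. For a function $f$ of two decks, put
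\[
 \mathcal A_sf=\gamma^{-1}\sum_{\sigma,\sigma'}Q_s(\sigma,\sigma')\bigl(f(\sigma,\sigma')-f(X_{s-},Y_{s-})\bigr).
\]
If $f$ also depends smoothly on time, then $f(s,X_s,Y_s)$ is a martingale plus the time integral of $(\partial_s+\mathcal A_s)f$.

Fix a horizon $t$. Let $x_j$ and $y_j$ be the positions of card $j$ in the two decks, and for $0\le s\le t$ define
\[
 v_j=1-\tfrac12e^{-(t-s)}\,|\phi(x_j)-\phi(y_j)|,\qquad V=\prod_{j=1}^nv_j^{1/4}.
\]
Each $v_j$ is positive, because $|\phi|<1$.

\begin{lem}\label{lem:bellman}
Under every co-adapted coupling, $V(s,X_s,Y_s)$ is a supermartingale on $[0,t]$.
\end{lem}

\begin{proof}
The marginals of $Q_s$ are prescribed, so $g_j=\phi(x_j)-\phi(y_j)$ satisfies $\mathcal A_sg_j=-g_j$ whatever the control. By convexity, $\mathcal A_s|g_j|\ge-|g_j|$. Hence $(\partial_s+\mathcal A_s)v_j\le0$.

One step moves at most two cards in each deck, and so changes at most four of the $v_j$. Let primes denote values after the step. The inequality of arithmetic and geometric means for four numbers gives
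\[
 \frac{V'}V=\prod_j\Bigl(\frac{v_j'}{v_j}\Bigr)^{1/4}\le1+\frac14\sum_j\frac{v_j'-v_j}{v_j}.
\]
Therefore
\[
 (\partial_s+\mathcal A_s)V\le\frac V4\sum_j\frac{(\partial_s+\mathcal A_s)v_j}{v_j}\le0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Take $t=\gamma m$. The number $M$ of steps made by time $t$ is Poisson with integer mean $m$, so $m$ is a median of $M$. Also, $M$ is independent of $\tau$.

Initially $|\phi(x_j)-\phi(y_j)|=2|\phi(j)|$, and $\sum_j|\phi(j)|\ge\sum_j\phi(j)^2=n/2$. Since $V=1$ when the decks agree, Lemma~\ref{lem:bellman} gives
\[
 \tfrac12\PP[\tau\le m]\le\PP[\tau\le M]\le\PP[X_t=Y_t]\le V(0,X_0,Y_0)\le\exp(-ne^{-t}/8).
\]

For the other inequality, use Aldous's coupling. Both decks choose the same edge $i$ and share a fair coin:
\begin{itemize}
\item if $X(i)=Y(i+1)$ or $X(i+1)=Y(i)$, the coin decides which one of the decks makes the exchange;
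\item otherwise, the coin decides whether both do or neither does.
\end{itemize}
A card which has the same position in both decks keeps this property. The two positions of any other card move as two labels until they meet, and at that moment they become equal. By Lemma~\ref{lem:two},
\[
 \tfrac12\PP[\tau>m]\le\PP[\tau>M]=\PP[X_t\ne Y_t]\le Cne^{-t}.\qedhere
\]
\end{proof}

\begin{rem}
Any representation of the shuffle by independent random maps induces a co-adapted coupling. By Theorem~\ref{thm:opt}, coupling from the past with any such representation must go back at least $(2/\pi^2-o(1))n^3\log n$ steps, with probability tending to one. By Theorem~\ref{thm:mono} and Proposition~\ref{prop:unique}, the constant is $4/\pi^2$ if the maps preserve the Bruhat order. We do not know whether some other representation achieves a constant below $4/\pi^2$.
\end{rem}

\section{Comparison with maximal coupling}\label{sec:max}

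By Griffeath's theorem \cite{Griffeath}, some coupling of $X$ and $Y$ has $\PP[\tau>m]$ equal, for every $m$, to the total variation distance between their laws after $m$ steps. Lacoin's cutoff theorem \cite{Lacoin} implies that this maximal coupling succeeds within $(1/\pi^2+o(1))n^3\log n$ steps, with probability tending to one. Theorem~\ref{thm:opt} shows that, for large $n$, it cannot be co-adapted. More precisely, the mixing time, the best co-adapted coupling time and the monotone coupling time are asymptotically in the ratio
\[
 1:2:4 .
\]

Other chains on which Markovian couplings fail to attain the mixing time are given in \cite{KR,NN}. Gumbel laws for monotone coupling times have been studied for rhombus tilings in \cite{Destainville}, and for the random-cluster model in \cite{CEGW}. Theorem~\ref{thm:mono} settles the remaining entry for permutations in Wilson's table. The corresponding entry for lozenge tilings, for which \cite{Wilson} offers no conjectured value, is not addressed here.

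\end{document}
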